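\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\pn}{\mathfrak{pe}(n)}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wL}{\widetilde L}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\IC}{IC}

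\begin{document}

\title[On Loewy lengths of Jantzen middles]{On Loewy lengths of Jantzen middles and Kazhdan--Lusztig theory for the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a block of the category $\cO$ of $\pn$ admits a Kazhdan--Lusztig theory in the sense of Cline, Parshall and Scott if and only if its integral Weyl group is trivial. In particular, for $n\ge2$ no integral block admits one, typical or not. We also prove that Jantzen middles are arbitrarily far from semisimple: an atypical integral block of parity type $(p,q)$ contains one of Loewy length at least $1+pq/13$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A Jantzen middle is the radical of the image of a simple module under the twisting functor of a simple reflection. For semisimple Lie algebras, Andersen and Stroppel \cite[Section 7]{AS} showed that the semisimplicity of these modules is a reformulation of the Kazhdan--Lusztig conjecture. Coulembier \cite[Section 6]{Co} related their semisimplicity for basic classical Lie superalgebras to the abstract Kazhdan--Lusztig theories of \cite{CPS}, and proved it for $\gl(m|n)$.

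The periplectic Lie superalgebra $\pn$ behaves differently. Chen \cite[Theorem B]{Ch} proved that an integral block of its category $\cO$ contains a non-semisimple Jantzen middle exactly when the block is atypical. He deduced that such blocks have no abstract Kazhdan--Lusztig theory. He asked in \cite[Section 4.1]{Ch} whether the typical integral blocks have one. The semisimplicity of their Jantzen middles and the tilting character formulas of Chen and Peng \cite{CP} both suggest that they do. So does Kinley's recent theorem \cite{Ki} that the typical integral blocks of $\mf{pe}(2)$ are Koszul.

This paper strengthens both halves of Chen's theorem. We decide the existence of a Kazhdan--Lusztig theory for every block, and we replace non-semisimplicity by a lower bound on Loewy length which is quadratic in the rank.

\subsection{}
Let $\cO$ be the BGG category of $\pn$ for the standard Borel subalgebra. We write $\wL(\la)$ for the simple module of highest weight $\la-\rho$, where $\la=(\la_1,\dots,\la_n)\in\C^n$, and $\cO_\la$ for its block.

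\begin{thmA}
The block $\cO_\la$ admits a Kazhdan--Lusztig theory in the sense of \cite[Definition 3.3]{CPS} if and only if $\la_i-\la_j\notin\Z$ for all $i\ne j$.
\end{thmA}

Thus Chen's question has a negative answer for every $n\ge2$. Moreover, the converse of \cite[Theorem A]{Ch} is false: in a typical integral block all Jantzen middles are semisimple, and yet there is no Kazhdan--Lusztig theory.

If $\la$ is integral, its coordinates fall into at most two classes modulo $2\Z$. Their sizes $p\ge q\ge0$ satisfy $p+q=n$ and depend only on the block. We call $(p,q)$ the \emph{parity type} of the block. The block is atypical exactly when $q\ge1$.

\begin{thmB}
An atypical integral block of parity type $(p,q)$ contains a Jantzen middle of Loewy length at least
\[1+\frac{pq}{13}.\]
It also contains one of Loewy length at least $1+jk$ whenever $1\le j\le p$, $1\le k\le q$ and
\[j+8k-2\le n,\qquad\text{or}\qquad k=1\ \text{ and }\ j+3\le n.\]
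In particular, for $n\ge 2$ some Jantzen middle of $\pn$ has Loewy length at least $n^2/32$.
\end{thmB}

The bound given by \cite{Ch} is $2$. By Theorem B, even the blocks with $q=1$ contain Jantzen middles of Loewy length at least $n-2$. For fixed $q$ and large $n$ the bound is $pq-7q^2+2q+1$. We do not prove a matching upper bound, and we do not know whether $pq$ is the true order of growth.

To prove Theorem B we place inside a Jantzen middle a Kac module which has a maximally singular Verma module of $\gl(j|k)$ as an eigenspace. This requires a new family of nonzero leading Kazhdan--Lusztig coefficients for symmetric groups. We construct it with the Fourier transform, in the manner of Lusztig's work on quivers \cite{Lu}. The varieties involved consist of quadruples of matrices, as does the example of Kashiwara and Saito \cite{KSa}.

\subsection{}
Section \ref{sec:pre} fixes notation and recalls the facts about $\cO$ that we need. Theorem A is proved in Section \ref{sec:KL} and Theorem B in Section \ref{sec:JM}. These two sections are independent of each other.

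\section{Preliminaries}\label{sec:pre}

We work over $\C$. The parities of weight spaces are fixed as in \cite[Section 2.2]{CC}, so that parity shifts play no role. The Loewy length of a module $X$ of finite length is the least $r$ with $\rad^rX=0$.

\subsection{The periplectic Lie superalgebra $\pn$}
Let $\g=\pn\subset\gl(n|n)$ consist of the matrices $\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)$ with $B^t=B$ and $C^t=-C$. It is graded as $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_0\cong\gl(n)$. The Cartan subalgebra $\mf h$ has basis $H_i=E_{ii}-E_{n+i,n+i}$, with dual basis $\ep_i$. The weights of $\g_1$ are $\ep_i+\ep_j$ for $i\le j$, and those of $\g_{-1}$ are $-\ep_i-\ep_j$ for $i<j$.

We identify $\mf h^*$ with $\C^n$ and put
\[|\la|=\sum_i\la_i,\qquad \rho=\sum_i(n-i)\ep_i,\qquad \omega=\sum_i\ep_i,\qquad \alpha_i=\ep_i-\ep_{i+1}.\]
The \emph{degree} of a vector of weight $\xi$ is $|\xi|$, so $\g_{\pm1}$ changes degrees by $\pm2$. Let $\mf b_{\bar0}\subset\g_0$ be the upper triangular Borel subalgebra. The standard and reverse Borel subalgebras of $\g$ are $\mf b=\mf b_{\bar0}\oplus\g_1$ and $\mf b^-=\mf b_{\bar0}\oplus\g_{-1}$.

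\subsection{BGG category $\cO$}
Let $M(\la)$ and $L(\la)$ be the Verma and simple $\g_0$-modules of highest weight $\la-\rho$. The Kac functor is
\[K(X)=U(\g)\otimes_{U(\g_0+\g_1)}X=\Lambda(\g_{-1})\otimes X,\]
where $\g_1$ acts on $X$ by zero. It is exact, and $K(L(\la))$ has simple top $\wL(\la)$.

By \cite[Theorem 3.1]{CCC}, $\cO$ is a highest weight category with standard and costandard objects
\[\wM(\la)=K(M(\la)),\qquad \wM^\vee(\la)=\Coind_{\g_0+\g_{-1}}^{\g}M(\la)^\vee.\]
Exchanging $\g_1$ and $\g_{-1}$ gives a second highest weight structure, attached to $\mf b^-$. Comparing the weights of $\g_1^*$ and $\g_{-1}$ gives
\begin{equation}\label{eq:char}
\ch\wM^\vee(\la)=\sum_{\kappa\in\{0,1\}^n}\ch\wM(\la-2\kappa).
\end{equation}

Put $T_-(\la)=\prod_{i<j}(\la_i-\la_j-1)$. By \cite[Lemmas 3.1 and 3.2]{Se} and \cite[Lemma 5.11]{CC},
\begin{equation}\label{eq:simple}
K(L(\la))\text{ is simple}\iff T_-(\la)\ne0.
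\end{equation}

The \emph{integrality classes} of $\la$ are the classes of the relation $\la_i-\la_j\in\Z$ on $\{1,\dots,n\}$. The integral Weyl group $W^\la\subset S_n$ consists of the permutations preserving each class. By \cite[Theorem 5.4]{CC},
\begin{equation}\label{eq:blocks}
\wL(\nu)\in\cO_\la\iff \nu\in W^\la\la+2\Z^n.
\end{equation}
We call these $\nu$ the weights of the block.

\subsection{Odd reflections}
We use the chain of Borel subalgebras from \cite[Section 2.2]{PS}. Order the weights of $\g_1$ as
\[2\ep_1,\ \ep_1+\ep_2,\ 2\ep_2,\ \ep_1+\ep_3,\ \ep_2+\ep_3,\ 2\ep_3,\ \dots,\ 2\ep_n.\]
Start from $\mf b^0=\mf b^-$. For each $\beta$ in this list in turn, obtain $\mf b^{t+1}$ from $\mf b^t$ by adjoining the root $\beta$ and deleting $-\beta$ if the latter is a root. The chain ends at $\mf b$. Let $N_t(\xi)=U(\g)\otimes_{U(\mf b^t)}\C_\xi\in\cO$, with no shift by $\rho$.

\begin{lem}\label{lem:odd}
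Let $\beta$ be the root adjoined in passing from $\mf b^t$ to $\mf b^{t+1}$.
\begin{enumerate}
\item If $\beta=\ep_i+\ep_j$ with $i\neq j$, and $\xi_i\ne\xi_j$, then $N_{t+1}(\xi)\cong N_t(\xi-\beta)$.
\item If $\beta=2\ep_i$, there is an exact sequence
\[0\to N_{t+1}(\xi+\beta)\to N_t(\xi)\to N_{t+1}(\xi)\to0.\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1), induce $\C_\xi$ from $\mf b^{t+1}$ to the subalgebra $\mf b^t+\mf b^{t+1}$. The result has weights $\xi$ and $\xi-\beta$. It is simple, because $[\g^\beta,\g^{-\beta}]=\C(H_i-H_j)$. Hence it is also induced from the $\mf b^t$-module $\C_{\xi-\beta}$.

In (2), the module induced from $\C_\xi$ along $\mf b^t\subset\mf b^{t+1}$ is an extension of $\C_\xi$ by $\C_{\xi+\beta}$. In both cases we now induce to $\g$.
\end{proof}

\section{Abstract Kazhdan--Lusztig theory for $\pn$}\label{sec:KL}

\subsection{Signs in character formulas}
A block \emph{admits a Kazhdan--Lusztig theory} \cite[Definition 3.3]{CPS} if there is a $\Z$-valued function $\ell$ on its weights such that
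\[\Ext^d_\cO(\wL(\la),\wM^\vee(\nu))\ne0\quad\text{and}\quad\Ext^d_\cO(\wM(\nu),\wL(\la))\ne0\]
each imply $\ell(\la)-\ell(\nu)\equiv d$. All congruences in this section are modulo $2$.

Write
\[\ch\wL(\la)=\sum_\nu a_{\la\nu}\ch\wM(\nu)=\sum_\nu b_{\la\nu}\ch\wM^\vee(\nu).\]
The total Ext groups displayed above are finite-dimensional, and they vanish unless $\nu\le\la$. Also, $\Ext^d_\cO(\wM(\nu),\wM^\vee(\nu'))$ is $\C$ if $d=0$ and $\nu=\nu'$, and is zero otherwise. Taking Euler characteristics gives the usual formulas
\begin{align*}
a_{\la\nu}&=\sum_d(-1)^d\dim\Ext^d_\cO(\wL(\la),\wM^\vee(\nu)),\\
b_{\la\nu}&=\sum_d(-1)^d\dim\Ext^d_\cO(\wM(\nu),\wL(\la)).
\end{align*}
So, in the presence of a Kazhdan--Lusztig theory,
\begin{equation}\label{eq:sign}
\text{each nonzero $a_{\la\nu}$ and each nonzero $b_{\la\nu}$ has sign $(-1)^{\ell(\la)-\ell(\nu)}$.}
\end{equation}

\begin{lem}\label{lem:shift}
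If $\ell$ satisfies \eqref{eq:sign}, then $\ell(\nu+2\kappa)\equiv\ell(\nu)+|\kappa|$ for every weight $\nu$ of the block and every $\kappa\in\Z^n$.
\end{lem}

\begin{proof}
Choose $\la$ lying in both $\nu+2\Z_{\ge0}^n$ and $\nu+2\kappa+2\Z_{\ge0}^n$, such that the real parts of $\la_1,\dots,\la_n$ increase strictly. Then $M(\la)$ is simple, and $\wL(\la)=\wM(\la)$ by \eqref{eq:simple}. Inverting \eqref{eq:char} gives
\[\ch\wL(\la)=\sum_{\gamma\in\Z_{\ge0}^n}(-1)^{|\gamma|}\ch\wM^\vee(\la-2\gamma).\]
Hence $\ell(\la-2\gamma)\equiv\ell(\la)+|\gamma|$ for all $\gamma\in\Z_{\geq 0}^n$. Both $\nu$ and $\nu+2\kappa$ have the form $\la-2\gamma$.
\end{proof}

\subsection{Blocks with non-trivial integral Weyl group}

\begin{prop}\label{prop:no}
If $W^\la\ne\{1\}$, then no function $\ell$ on the weights of $\cO_\la$ satisfies \eqref{eq:sign}.
\end{prop}

\begin{proof}
Suppose that $\ell$ does. Let $\eta$ be a weight of the block whose coordinates increase strictly along each integrality class. Let $i<j$ be consecutive members of one class, and put $s=(i\ j)$ and $\nu=s\eta$. The module $M(\eta)$ is simple, and the Jantzen sum formula gives
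\begin{equation}\label{eq:two}
\ch L(\nu)=\ch M(\nu)-\ch M(\eta).
\end{equation}
The part of $\wL(\nu)$ of highest degree is $L(\nu)$. Therefore $a_{\nu\eta}=-1$, and
\begin{equation}\label{eq:opp}
\ell(\nu)\not\equiv\ell(\eta).
\end{equation}

\emph{Case 1: two coordinates of $\la$ differ by an even integer.} By \eqref{eq:blocks} we can choose $\eta,i,j$ with $\eta_j-\eta_i$ even. Then $\nu-\eta=2\kappa$ with $\kappa\in\Z^n$ and $|\kappa|=0$. Lemma \ref{lem:shift} contradicts \eqref{eq:opp}.

\emph{Case 2: no two coordinates differ by an even integer.} Then every class has at most two elements, and some class $\{i,j\}$ has two. We can choose $\eta$ with $\eta_j=\eta_i+1$. Put
\[\zeta=\nu-\ep_i-\ep_j=\eta-2\ep_j.\]
By Lemma \ref{lem:shift} and \eqref{eq:opp}, we have $\ell(\zeta)\equiv\ell(\nu)$. We obtain a contradiction by showing that $a_{\nu\zeta}=-1$.

Let $X$ be the part of $\wL(\nu)$ of degree $|\nu-\rho|-2$. Since $\wL(\nu)$ is simple, no nonzero vector of $X$ is killed by $\g_1$. So $X$ embeds in the $\g_0$-module $\g_1^*\otimes L(\nu)$. By \eqref{eq:two}, the character of the latter is
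\[\sum_{k\le l}\bigl(\ch M(\nu-\ep_k-\ep_l)-\ch M(\eta-\ep_k-\ep_l)\bigr).\]
Consider the terms whose labels lie in $W^\la\zeta$. The sum of the coordinates in a class is $W^\la$-invariant, so these terms have $k,l\in\{i,j\}$. Their labels are
\[\nu-\ep_i-\ep_j=\zeta,\qquad \nu-2\ep_i=s\zeta\]
with positive sign, and
\[\eta-2\ep_j=\zeta,\qquad \eta-\ep_i-\ep_j=s\zeta\]
with negative sign. They cancel. Thus $\g_1^*\otimes L(\nu)$, and hence $X$, has zero component in the $\g_0$-block of $L(\zeta)$.

On the other hand, the definition of the numbers $a_{\nu\xi}$ gives
\[\ch X=\ch(\g_{-1}\otimes L(\nu))+\sum_{|\xi|=|\nu|-2}a_{\nu\xi}\ch M(\xi).\]
The coefficient of $\ch M(\zeta)$ in $\ch(\g_{-1}\otimes L(\nu))$ is $1$, since now only the terms with $k<l$ occur. Hence $a_{\nu\zeta}=-1$.
\end{proof}

\subsection{Blocks with trivial integral Weyl group}

\begin{prop}\label{prop:yes}
If $W^\la=\{1\}$, then $\cO_\la$ admits a Kazhdan--Lusztig theory with $\ell(\nu)=(|\nu|-|\la|)/2$.
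\end{prop}

\begin{proof}
Fix a weight $\zeta$ of the block. By \eqref{eq:simple}, $\wL(\zeta)=\wM(\zeta)$. So $\Ext^d_\cO(\wL(\zeta),\wM^\vee(\nu))$ vanishes unless $d=0$ and $\nu=\zeta$.

For the other condition, let $c_t$ be the number of roots of $\g_{-1}$ occurring in $\mf b^t$. We prove by induction on $t$ that, for all $\xi\in\la+\Z^n$,
\begin{equation}\label{eq:ind}
\Ext^d_\cO(N_t(\xi),\wL(\zeta))\ne0\ \Longrightarrow\ |\zeta-\rho|-|\xi|=2d+2c_t.
\end{equation}
By \cite[Theorem 2.2]{BF},
\[\wL(\zeta)=K(M(\zeta))\cong\Coind_{\g_0+\g_1}^\g M(\zeta-(n-1)\omega).\]
The $\g_0$-Verma module here is simple, so $\wL(\zeta)$ is costandard for $\mf b^-$. Hence, for $t=0$, the Ext group vanishes unless $d=0$ and $\xi=\zeta-\rho-(n-1)\omega$. This proves \eqref{eq:ind} for $t=0$, because $2c_0=n(n-1)$.

Assume \eqref{eq:ind} for $t$, and let $\beta$ be the next root to be adjoined. If $\beta=\ep_i+\ep_j$ with $i\ne j$, then $c_{t+1}=c_t-1$ and $\xi_i-\xi_j\notin\Z$. So Lemma \ref{lem:odd}(1) gives the claim for $t+1$. If $\beta=2\ep_i$, then $c_{t+1}=c_t$, and Lemma \ref{lem:odd}(2) gives an exact sequence
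\[\Ext^{d-1}_\cO(N_{t+1}(\xi+\beta),\wL(\zeta))\to\Ext^d_\cO(N_{t+1}(\xi),\wL(\zeta))\to\Ext^d_\cO(N_t(\xi),\wL(\zeta)).\]
The claim for $t+1$ follows by induction on $d$.

At the end of the chain, $c_t=0$ and $N_t(\nu-\rho)=\wM(\nu)$. Thus $\Ext^d_\cO(\wM(\nu),\wL(\zeta))\ne0$ implies $\ell(\zeta)-\ell(\nu)=d$.
\end{proof}

Propositions \ref{prop:no} and \ref{prop:yes} together prove Theorem A.

\section{The Jantzen middles for $\pn$}\label{sec:JM}

Tensoring with a one-dimensional module of weight $c\,\omega$ is an auto-equivalence of $\cO$ which commutes with twisting functors. We may therefore assume throughout this section that all weights lie in $\Z^n$.

\subsection{Jantzen middles of simple Kac modules}
Let $s$ be the reflection in $\alpha_i$. Let $T_s$ and $T_s^{\bar0}$ be the twisting functors for $\g$ and $\g_0$. The \emph{Jantzen middle} is
\[U_{\alpha_i}(\la)=\rad T_s\wL(\la).\]
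If $\la_i\le\la_{i+1}$, then $T_s\wL(\la)$ has simple top $\wL(\la)$; see \cite[Section 3.2]{Ch}.

We write permutations as words $w=(w(1),\dots,w(n))$. For $y<x$ in the Bruhat order, let $\mu(y,x)=\mu(x,y)$ be the coefficient of degree $(r-1)/2$ in the Kazhdan--Lusztig polynomial $P_{y,x}$, where $r$ is the difference of the lengths. For all other pairs put $\mu=0$.

For a sequence of integers $a=(a_1\le\dots\le a_n)$, put $a_w=(a_{w(1)},\dots,a_{w(n)})$. Call $w$ \emph{$a$-admissible} if the letter $r$ stands to the left of $r+1$ in $w$ whenever $a_r=a_{r+1}$. The next statement extends the computation made for typical weights in \cite[Section 4.1]{Ch}, and its proof follows the same lines.

\begin{prop}\label{prop:middle}
Let $x$ be $a$-admissible, with $x(i)<x(i+1)$ and $T_-(a_x)\ne0$. Then
\[U_{\alpha_i}(a_x)\cong\bigoplus_yK(L(a_y))^{\oplus\mu(y,x)},\]
where $y$ runs over the $a$-admissible permutations with $y(i)>y(i+1)$.
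\end{prop}

\begin{proof}
Suppose that $a$ is strictly increasing. By \cite[Theorem 6.3 and Section 7]{AS} and the Kazhdan--Lusztig conjecture, which is a theorem, there is an exact sequence
\begin{equation}\label{eq:AS}
0\to\bigoplus_yL(a_y)^{\oplus\mu(y,x)}\to T_s^{\bar0}L(a_x)\to L(a_x)\to0.
\end{equation}
Translation from a regular block to the block of an arbitrary $a$ is exact and commutes with $T_s^{\bar0}$ \cite[Section 3]{AS}. It sends the simple module indexed by $w$ to $L(a_w)$ if $w$ is $a$-admissible, and to zero otherwise \cite[Theorem 7.9]{Hu}. So \eqref{eq:AS} holds for every $a$.

Twisting commutes with induction from $\g_0+\g_1$, and it preserves degrees. In particular, $\g_1$ acts by zero on the twist of a $(\g_0+\g_1)$-module concentrated in one degree. Hence $T_sK(L(a_x))\cong K(T_s^{\bar0}L(a_x))$. By \eqref{eq:simple}, $K(L(a_x))=\wL(a_x)$. Now apply $K$ to \eqref{eq:AS} and use that $T_s\wL(a_x)$ has simple top.
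\end{proof}

\subsection{Loewy lengths of Kac modules}

\begin{prop}\label{prop:kac}
Let $j,k\ge1$. Suppose that $\nu\in\Z^n$ ends with $j$ coordinates equal to $b+1$, followed by $k$ coordinates equal to $b$. Then $K(L(\nu))$ has Loewy length at least $jk+1$.
\end{prop}

\begin{proof}
Put $m=n-j-k$. Choose $h=\sum t_iH_i$ with integer coefficients such that
\[t_1>\dots>t_m>1,\qquad t_{m+1}=\dots=t_{m+j}=1,\qquad t_{m+j+1}=\dots=t_n=-1.\]
The centralizer of $h$ is $\mf l\cong\gl(1)^{\oplus m}\oplus\gl(j|k)$. The natural module of $\gl(j|k)$ has weights
\[(\delta_1,\dots,\delta_{j+k})=(\ep_{m+1},\dots,\ep_{m+j},-\ep_n,\dots,-\ep_{m+j+1}),\]
and the simple roots of $\mf b\cap\mf l$ are the $\delta_i-\delta_{i+1}$. Let $e_i,f_i$ be the corresponding Chevalley generators. In terms of matrix units of $\gl(j|k)$, the bracket $[e_i,f_i]$ is
\[h_i=E_{ii}-E_{i+1,i+1}\quad(i\ne j),\qquad h_j=E_{jj}+E_{j+1,j+1}.\]

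Let $c$ be the largest eigenvalue of $h$ on $K(L(\nu))$. Taking $c$-eigenspaces is an exact functor from subquotients of $K(L(\nu))$ to $\mf l$-modules. By the PBW theorem it sends simple modules to simple modules or to zero. It therefore suffices to bound the Loewy length of the $c$-eigenspace $V$ of $K(L(\nu))$.

The top $h$-eigenspace $L'$ of $L(\nu)$ is a simple highest weight $\mf l_{\bar0}$-module. It is a Verma module, because $\nu$ is constant on each of the two groups of coordinates. Let $\mf u$ be the sum of the positive eigenspaces of $h$ in $\g_{-1}$. Its weights are the $-\ep_r-\ep_{r'}$ with $m+j<r<r'$. We have
\[V=\Lambda(\g_{-1}\cap\mf l)\otimes\Lambda^{\rm top}\mf u\otimes L'.\]
So $V$ is the Verma module of $\mf l$ with highest weight
\[\xi=\nu-\rho-(k-1)(\ep_{m+j+1}+\dots+\ep_n).\]
For $i\ne j$ we have $\xi(h_i)=-1$. Also,
\[\xi(h_j)=\xi_{m+j}-\xi_n=(b+1-k)-(b-k+1)=0.\]

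For a $j$-element subset $J\subset\{1,\dots,j+k\}$, put
\[\xi_J=\xi+\sum_{i\in J}\delta_i-\sum_{i\le j}\delta_i.\]
Suppose that $i\in J$ and $i+1\notin J$. The values just computed give $\xi_J(h_i)=0$, both for $i\neq j$ and for $i=j$. Thus, if $v$ is a singular vector of weight $\xi_J$, then $f_iv$ is killed by all the $e_{i'}$. Its weight is $\xi_{J'}$, where $J'$ arises from $J$ by moving $i$ to $i+1$.

Start from $J=\{1,\dots,j\}$ and the highest weight vector $v_0$ of $V$. Move $j$ to $j+k$ one step at a time, then $j-1$ to $j+k-1$, and so on. These $jk$ moves give vectors $v_r=f_{i_r}v_{r-1}$ for $1\le r\le jk$.

Let $u_1,\dots,u_{j+k}$ be the standard basis of $\C^{j|k}$. The product $f_{i_{jk}}\cdots f_{i_1}$ sends $u_1\otimes\dots\otimes u_j$ to $\pm u_{k+1}\otimes\dots\otimes u_{k+j}$, since at each step exactly one tensor factor can move. So this product is nonzero in $U(\mf l)$. As $V$ is a Verma module, all the $v_r$ are nonzero.

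Each $U(\mf l)v_{r-1}$ is a highest weight module whose radical contains $v_r$. Hence $0\ne v_{jk}\in\rad^{jk}V$.
\end{proof}

\subsection{A family of leading Kazhdan--Lusztig coefficients}
To combine Propositions \ref{prop:middle} and \ref{prop:kac}, we need pairs $x,y$ with $\mu(y,x)\ne0$ in which many of the largest letters move to the end of the word.

\begin{thm}\label{thm:mu}
Let $k\ge1$ and $N=8k-2$, and let
\[x=(4k-1,\,4k,\dots,N,\ 1,2,\dots,4k-2)\in S_N.\]
There is $y<x$ with $\mu(y,x)=1$ and $y(2k)>y(2k+1)$ whose last $k$ letters are $N-k+1,\dots,N$, in this order.
\end{thm}

We use the Fourier--Sato transform $\Phi$ from monodromic constructible complexes on a complex vector space $S$ to those on $S^*$, normalized to preserve perversity. It has the following standard properties; see \cite{Br} and \cite[Sections 3.7, 5.5 and 10.3]{KS}.
\begin{itemize}
\item[(F1)] $\Phi$ is an equivalence. It sends the skyscraper sheaf $\C_{\{0\}}$ to $\C_{S^*}[\dim S]$.
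\item[(F2)] Let $G$ be a smooth projective variety. Let $Z\subset G\times S$ be a vector subbundle with annihilator $Z'\subset G\times S^*$, and let $\pi,\pi'$ be the projections to $S$ and $S^*$. Then $\Phi(\pi_*\C_Z[\dim Z])\cong\pi'_*\C_{Z'}[\dim Z']$.
\item[(F3)] $\Phi$ preserves singular supports, under the identification $T^*S\cong S\times S^*\cong T^*S^*$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Split the standard basis $e_1,\dots,e_N$ of $\C^N$ into four consecutive groups spanning $E_1,E_2,F_1,F_2$, where $\dim E_t=2k$ and $\dim F_s=2k-1$. Put $E=E_1\oplus E_2$, $F=F_1\oplus F_2$ and $S=\Hom(E,F)$. Let $\pr_s:F\to F_s$ be the projections. With $c_1=k$ and $c_2=k-1$, define
\[Y=\{A\in S:\ \rk(A|_{E_t})\le c_t,\ \ \rk(\pr_sA)\le k\ \text{ for } s,t\in\{1,2\}\}.\]
Let $Y^\circ\subset Y$ be the open subset on which all four inequalities are equalities. Both sets are stable under $\Gamma=\prod_tGL(E_t)\times\prod_sGL(F_s)$.

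\emph{Step 1: a point of $Y^\circ$.} Let $\C[\tau]_{<d}$ denote the space of polynomials of degree less than $d$. Consider the injective map
\[\theta:\C[\tau]_{<k}\oplus\C[\tau]_{<k-1}\to\C[\tau]_{<k}\oplus\C[\tau]_{<k},\qquad(f,g)\mapsto(f+\tau g,\ f+g),\]
with blocks $\theta_{st}$. Each of its two components is surjective. We claim that
\begin{equation}\label{eq:brick}
\psi_s\theta_{st}=\theta_{st}\varphi_t\ \text{ for all }s,t\ \Longrightarrow\ \varphi_1,\varphi_2,\psi_1,\psi_2\text{ are the same scalar},
\end{equation}
where $\varphi_t,\psi_s$ are endomorphisms of the four summands. Indeed, the equations say that $\psi_1=\varphi_1=\psi_2=:\psi$, that $\varphi_2$ is the restriction of $\psi$, and that $\psi(\tau g)=\tau\psi(g)$ for $\deg g<k-1$. So $\psi(\tau^r)=\tau^r\psi(1)$ for $r<k$, which forces $\psi(1)$ to be constant.

Choose decompositions $E_t=R_t^0\oplus\bar E_t$ and $F_s=I_s^0\oplus\bar F_s$ with $\dim\bar E_t=c_t$ and $\dim I_s^0=k$. Here and below, dropping the subscript denotes the sum of the two spaces. Let $A^0\in Y^\circ$ be zero on $R^0$ and be given by $\theta$ as a map $\bar E\to I^0$.

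\emph{Step 2: two vector bundles.} Let $G$ be the variety of quadruples $(R_1,R_2,I_1,I_2)$, where $R_t\subset E_t$ has codimension $c_t$ and $I_s\subset F_s$ has dimension $k$. Identify $S^*$ with $\Hom(F,E)$ by the trace pairing. The bundles
\[Z=\{(R,I,A):AR=0,\ AE\subset I\},\qquad Z'=\{(R,I,B):BI\subset R\}\]
over $G$ are annihilators of each other. The map $\pi:Z\to S$ has image $Y$ and is an isomorphism over $Y^\circ$. In particular, $Y$ is irreducible.

The rank of $Z$ is $2k(2k-1)$, and
\[\dim G=k^2+(k-1)(k+1)+2k(k-1)=2k(2k-1)-1.\]
Hence $\dim Z'=\dim S-1$.

\emph{Step 3: the image of $Z'$.} Define $B\in S^*$ as follows; this is the reflection construction of \cite{BGP}, applied to $\theta$.
\begin{itemize}
\item On $I^0$, the $E_t$-component of $B$ is a surjection $I^0\to R_t^0$ with kernel $A^0E_t$. This is possible because $\dim R^0_t=2k-c_t$.
\item On $\bar F_s$, the map $B$ is an isomorphism onto $\bar E\cap\ker(\pr_sA^0)$. Both spaces have dimension $k-1$.
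\end{itemize}
Then $z_0=(R^0,I^0,B)$ lies in $Z'$.

The group $\Gamma$ acts transitively on $G$. So the image of $d\pi'$ at $z_0$ is the sum of the fibre of $Z'$ over $(R^0,I^0)$ and the tangent space to the orbit $\Gamma B$. Its annihilator consists of the $A\in S$ with $AR^0=0$ and $AE\subset I^0$ for which the diagonal blocks of $BA$ and $AB$ vanish. By the choice of $B$, this vanishing means
\[AE_t\subset A^0E_t,\qquad \ker(\pr_sA^0)\subset\ker(\pr_sA)\qquad\text{for all }s,t.\]
Equivalently, the blocks of $A:\bar E\to I^0$ can be written both as $\theta_{st}\varphi_t$ and as $\psi_s\theta_{st}$. By \eqref{eq:brick}, the annihilator is the line $\C A^0$.

Since $\dim Z'=\dim S-1$, the map $\pi'$ is an immersion at $z_0$. Therefore $D=\pi'(Z')$ is an irreducible hypersurface, and $\pi'$ is generically finite onto $D$. Near $z_0$, the annihilator of the image of $d\pi'$ is a line in $Y$ which varies continuously. So it is spanned by an element of $Y^\circ$. A general point near $z_0$ maps to a smooth point of $D$. Thus some conormal vector at a smooth point of $D$ belongs to $Y^\circ$.

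\emph{Step 4: the stalk of $\IC_Y$.} By the decomposition theorem \cite{BBD}, $\IC_D$ is a direct summand of $\pi'_*\C_{Z'}[\dim Z']$. By (F2), the simple perverse sheaf $\Phi^{-1}(\IC_D)$ is a summand of $\pi_*\C_Z[\dim Z]$. By (F3) and Step 3, its support meets $Y^\circ$. As $\pi$ is an isomorphism over $Y^\circ$, the only such summand is $\IC_Y$. Hence $\Phi(\IC_Y)\cong\IC_D$, and (F1) gives
\[\Hom(\C_{\{0\}},\IC_Y[1])\cong\Hom(\C_{S^*}[\dim S],\IC_D[1])=\mathbb H^{-\dim D}(D,\IC_D)=\C.\]
By Verdier duality,
\begin{equation}\label{eq:stalk}
\dim\mathcal H^{-1}(\IC_Y)_0=1.
\end{equation}

\emph{Step 5: $Y$ is a slice of a Schubert variety.} Write $\C^l=\langle e_1,\dots,e_l\rangle$. The Schubert cell of $w\in S_N$ consists of the complete flags $\cF$ with
\[\dim(\cF_i\cap\C^l)=\#\{r\le i:w(r)\le l\}\quad\text{for all }i,l.\]
For $A\in S$, let $\cF^A$ be the flag given by the ordered basis
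\[e_{4k}+Ae_{4k},\ \dots,\ e_1+Ae_1,\ e_N,\ \dots,\ e_{4k+1}.\]
The map $A\mapsto\cF^A$ identifies $S$ with the opposite Schubert cell through
\[u=(4k,\dots,1,N,\dots,4k+1)=w_0x,\]
where $w_0$ is the longest element of $S_N$. The kernels of $A|_{E_1}$, $A|_{E_2}$, $\pr_1A$ and $\pr_2A$ are isomorphic, respectively, to
\[\cF^A_{4k}\cap\C^{2k},\qquad\cF^A_{2k}\cap\C^{4k},\qquad\cF^A_{6k-1}\cap\C^{4k},\qquad\cF^A_{4k}\cap\C^{6k-1}.\]
So $Y$ is the intersection of $S$ with a union of Schubert varieties. Being irreducible, it is the intersection of $S$ with a single Schubert variety, that of some $z>u$. For general $A\in Y$, the flag $\cF^A$ lies in the cell of $z$.

By \cite{KL2}, the polynomial $P_{u,z}$ records the stalk of $\IC_Y$ at $0$. Thus \eqref{eq:stalk} says that $\mu(u,z)=1$. Put $y=w_0z$. Then $y<x$, and $\mu(y,x)=\mu(u,z)=1$ by \cite[Corollary 3.2]{KL1}.

\emph{Step 6: the shape of $y$.} Let $A\in Y$ be general. For $i\le4k$, the number $\#\{r\le i:z(r)\le4k\}$ is $i$ minus the rank of the last $i$ columns of $A$. For $i=2k-1,\,2k,\,2k+1$, these ranks are at most $k-1,\,k-1,\,k$. Equality holds for a general $\Gamma$-translate of $A^0$, since $\theta$ is injective, and hence for $A$. So $z(2k)\le4k<z(2k+1)$, and $y(2k)>y(2k+1)$.

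For $r\le k$, the space $\cF^A_{N-r}\cap\C^r$ is the kernel of the upper left $r\times r$ corner of $A$. This corner is invertible, because the block $E_1\to F_1$ of $A$ is a general matrix of rank $k$. So the letters $1,\dots,r$ occupy the last $r$ positions of $z$, for each $r\le k$. Therefore $y$ ends with $N-k+1,\dots,N$.
\end{proof}

For $k=1$, the variety $Y$ is the cone of singular $2\times2$ matrices, $x=(3,4,5,6,1,2)$ and $y=(3,4,1,5,2,6)$.

\subsection{Jantzen middles in atypical blocks}

\begin{proof}[Proof of Theorem B]
Fix a block of parity type $(p,q)$ with $q\ge1$, and let $j,k$ be as in the theorem. If $j+8k-2\le n$, take $N=8k-2$ and $x,y$ from Theorem \ref{thm:mu}, and put $i=2k$. Otherwise $k=1$, and we take $N=3$, $x=(2,3,1)$, $y=(2,1,3)$ and $i=1$. In both cases $N+j\le n$, and the following hold:
\begin{enumerate}
\item $y<x$ and $\mu(y,x)=1$;
\item $i<N-k$, $x(i)<x(i+1)$ and $y(i)>y(i+1)$;
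\item the $k$ largest letters occur in increasing order in both words; they fill the last $k$ positions of $y$ and avoid the last $k$ positions of $x$.
\end{enumerate}

Put $f=n-N-j$. In both words, insert $N+1,\dots,N+j$ immediately before the last $k$ positions. Then add $f$ to every letter and prefix $1,\dots,f$. Call the results $\tilde x,\tilde y\in S_n$. These words agree in the new positions, show the patterns $x,y$ in the old positions, and have the same difference of lengths as $x,y$. Under these conditions $P_{\tilde y,\tilde x}=P_{y,x}$, by invariance under interval pattern embeddings \cite[Section 6]{WY}. Hence $\mu(\tilde y,\tilde x)=1$.

Choose an integer $b$ of the parity which occurs $q$ times in the weights of the block. Choose $a=(a_1\le\dots\le a_n)$ as follows. The last $j$ entries equal $b+1$, and the preceding $k$ entries equal $b$. The remaining entries are at most $b-2$ and differ from each other by at least $2$. Among them, $q-k$ have the parity of $b$ and $p-j$ have the other parity. By \eqref{eq:blocks}, $a_{\tilde x}$ is a weight of the block.

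By (3), both $\tilde x$ and $\tilde y$ are $a$-admissible. Again by (3), every $b$ in $a_{\tilde x}$ stands to the left of every $b+1$, so $T_-(a_{\tilde x})\ne0$. By (2) and Proposition \ref{prop:middle}, $K(L(a_{\tilde y}))$ is a direct summand of $U_{\alpha_{f+i}}(a_{\tilde x})$. The weight $a_{\tilde y}$ ends with $j$ entries $b+1$ followed by $k$ entries $b$. By Proposition \ref{prop:kac}, this Jantzen middle has Loewy length at least $jk+1$.

We also need the bound $2$, which holds in every atypical block by \cite[Theorem B]{Ch}. The bound $1+pq/13$ now follows in three cases.
\begin{itemize}
\item If $pq\le13$, the bound $2$ suffices.
\item If $q\ge6$, take $j=p$ and $k=\lfloor(q+2)/8\rfloor\ge1$. Then $j+8k-2\le n$ and $q\le8k+5\le13k$.
\item If $q\le5$ and $pq>13$, then $p\ge4$. Take $k=1$ and $j=p-2$. Then $j+3\le n$ and $j\ge p/2\ge pq/13$.
\end{itemize}

Finally, $n^2/32\le2$ for $n\le8$. For $n\ge9$, let $k\ge1$ be an integer nearest to $(n+2)/16$, and put $j=n+2-8k$. Then $1\le j\le n-k$ and $k\le n-k$. So a block of parity type $(n-k,k)$ contains a Jantzen middle of Loewy length at least
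\[1+jk=1+\frac{(n+2)^2}{32}-8\Bigl(k-\frac{n+2}{16}\Bigr)^2\ge\frac{(n+2)^2}{32}-1\ge\frac{n^2}{32}.\qedhere\]
\end{proof}

\begin{ex}
Let $n\ge4$ and $\la=(-2,0,1,\dots,1,-4)$, with $n-3$ entries equal to $1$. This is the case $N=3$, $f=0$ of the construction. The Jantzen middle $U_{\alpha_1}(\la)$ has the direct summand $K(L(-2,-4,1,\dots,1,0))$, whose Loewy length is at least $n-2$.
\end{ex}

\end{document}
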